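\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{Linear independence of values of hypergeometric series via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wolfs' theorem on the $\Q$-linear independence of values of contiguous entire hypergeometric series. The normalized tails of a linear combination of these series satisfy a first-order difference equation. If the combination were rational, certain explicit finite differences built from the tails would yield integers that tend to zero. A look at two poles of a rational function shows that these integers cannot all vanish. No determinant, zero estimate or linear independence criterion is needed. The generic and confluent cases are covered at once, under a condition on the parameters that is also necessary.
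\end{abstract}

\section{Introduction}

Hermite-Pad\'e approximation produces small linear forms in several functions $f_1,\dots,f_q$ that are given by power series in $1/x$. In the type I problem, a single polynomial combination of $1,f_1,\dots,f_q$ has to vanish to high order at infinity. In the type II problem, one looks for a common denominator $P$ and numerators $Q_j$ such that
$$P(x)f_j(x)-Q_j(x)=\BO(x^{-n-1}),\quad x\to\infty,\quad j=1,\dots,q.$$
The solutions are multiple orthogonal polynomials. To deduce from them that values of the $f_j$ are linearly independent, one needs control of the denominators, an upper bound for the error and a non-vanishing statement. The last of these is often the hardest.
\medbreak

We will be concerned with the constants
\begin{equation}\label{theta}
\theta_j=\sum_{k\geq 0}\frac{(\vec a+1)_k}{(\vec b+1)_k\prod_{i=1}^j(k+b_i+1)}z^k,\quad j=1,\dots,q,
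\end{equation}
where $0\leq p<q$, $\vec a\in(\Q_{>-1})^p$, $\vec b\in(\Q_{>-1})^q$ and $z\in\Q\setminus\{0\}$. Here $(s)_k=s(s+1)\cdots(s+k-1)$, and $(\vec s\,)_k$ is the product of the $(s_i)_k$. When all parameters are zero, the cases $(p,q)=(0,1)$, $(0,2)$ and $(1,2)$ lead to the exponential function, to Bessel functions and to the exponential integral respectively. Wolfs' study \cite{Wolfs} of multiple orthogonal polynomials with hypergeometric moments culminates in an explicit proof that $1,\theta_1,\dots,\theta_q$ are $\Q$-linearly independent, both for generic parameters and for $\vec a=\vec 0$, $\vec b=\vec 0$, see \cite[Theorems 5.9 and 5.10]{Wolfs}. This is the theorem that we will reprove. The results of that paper on zeros and random matrices are independent of it and will not be discussed.
\medbreak

Several routes to such results are known. The one in \cite{Wolfs} computes the type I polynomials, with a separate treatment of the confluent case, finds the precise asymptotics of the error and then applies Nesterenko's criterion \cite{NesterenkoCrit}. The Siegel-Shidlovskii method \cite{Siegel,Shidlovskii} is far more general, but it needs a non-explicit auxiliary function, Shidlovskii's lemma and the independence of the underlying functions. Its recent reworking by Adamczewski and Faverjon \cite{AF} also builds on the first two. Explicit approximants to hypergeometric series were studied by, among others, Chudnovsky \cite{Chudnovsky}, Galochkin \cite{Galochkin}, Ivankov \cite{Ivankov} and Nesterenko \cite{Nesterenko}. Closest to the present paper is the work of David, Hirata-Kohno and Kawashima \cite{DHK}, which uses type II approximants and whose central step is the non-vanishing of a generalized Wronskian. They also treat number fields and several points, which we do not. For factorial series and polynomial Cantor series, which correspond to $p=0$, elementary methods were developed by Han\v{c}l and Tijdeman \cite{HT1,HT2}.
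\medbreak

Our main tool will be the finite differences of a sequence $(u_k)_{k\geq0}$, which we write as
$$\delta_N(u)=\sum_{k=0}^N(-1)^k\binom Nk u_k.$$
We need two of their standard properties. First, $\delta_N(u)=0$ if $u_k$ is a polynomial in $k$ of degree less than $N$. Secondly, the sequence is recovered by Newton's formula
\begin{equation}\label{Newton}
u_k=\sum_{N=0}^k(-1)^N\binom kN\delta_N(u).
\end{equation}
The only other result that we quote is Chebyshev's exponential bound for the least common multiple, for instance in the form $\lcm(1,\dots,K)\leq 3^K$ of \cite{Hanson}.
\medbreak

The proof is contained in Section 2. Its ingredients have a history. Passing to normalized tails is the idea of Fourier's proof that $e$ is irrational, and forcing small integral differences to vanish goes back to P\'olya \cite{Polya}. The plan of showing that an object built from tails is a rational function, and then inspecting its poles, resembles the proof of the Lindemann-Weierstrass theorem by Beukers, B\'ezivin and Robba \cite{BBR}. Lemma \ref{Poch} is a form of Siegel's estimate for Pochhammer symbols \cite{Siegel}, and the use of extreme poles is familiar from the summation algorithms of Abramov and Gosper \cite{Abramov,Gosper}. Our linear forms are combinations of the known type II approximants. The contribution of this paper is to work throughout with the one scalar difference equation attached to a hypothetical relation. The non-vanishing then reduces to counting the zeros of one polynomial and locating two poles (Lemma \ref{NV}), and coinciding parameters need no special care. In Section 3, which is not used in the proof, we identify the approximants, show that our hypothesis is necessary and derive a measure of linear independence.

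\section{Diophantine approximation}

\subsection{Linear forms}\label{LF}

We will prove the following result.

\begin{thm}\label{MAIN}
Let $0\leq p<q$, $\vec a\in(\Q_{>-1})^p$, $\vec b\in(\Q_{>-1})^q$ and $z\in\Q\setminus\{0\}$. Suppose that
\begin{equation}\label{cond}
a_i-b_j\notin\Z_{\geq1}\quad\text{for all } i,j.
\end{equation}
Then $1$ and the constants $\theta_1,\dots,\theta_q$ in \eqref{theta} are $\Q$-linearly independent.
\end{thm}

The hypotheses of \cite[Theorem 5.9]{Wolfs} are that $a_j<b_j$ for all $j\leq p$ and that $a_i-b_j,\,b_i-b_j\notin\Z_{\geq0}$ for $i\neq j$. They imply \eqref{cond}. The choice $\vec a=\vec 0$, $\vec b=\vec 0$ satisfies \eqref{cond} too and gives
$$\theta_j=\sum_{k\geq0}\frac{z^k}{(k+1)^j\,k!^{q-p}},$$
so \cite[Theorem 5.10]{Wolfs} is included as well.
\medbreak

Throughout, $d\geq1$ is a common denominator of $1/z$ and all $a_i,b_j$, and $\kappa\geq 0$ is an integer with $\kappa\geq a_i$ for all $i$. The letter $C$ stands for constants that depend only on $\vec a,\vec b,z$ and may change from line to line. Define the polynomials
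$$A_n(x)=z^n(x+\vec a+1)_n,\qquad B_n(x)=(x+\vec b+1)_n,$$
of degree $pn$ and $qn$. They have no zeros in $[0,\infty)$. We write $A=A_1$ and $B=B_1$, so that $B_n(x)=B(x)\cdots B(x+n-1)$ and similarly for $A_n$. Finally, put $t_k=A_k(0)/B_k(0)$, so that $t_{k+1}/t_k=A(k)/B(k)$.

To a non-zero vector $(c_1,\dots,c_q)\in\Q^q$ we attach a polynomial and a sequence of normalized tails,
\begin{equation}\label{Rg}
R(x)=\sum_{j=1}^q c_j\prod_{i=j+1}^q(x+b_i+1),\qquad g_k=\frac1{t_k}\sum_{l\geq k}t_l\frac{R(l)}{B(l)}.
\end{equation}
The products have the distinct degrees $q-j$, hence $R\neq0$ and $\deg R<q$. For large $l$ we have $|A(l)/B(l)|\leq1/2$ and $|R(l)/B(l)|\leq1$, so the series converge and $(g_k)$ is bounded. By construction, $g_0=c_1\theta_1+\dots+c_q\theta_q$ and
\begin{equation}\label{DE}
B(k)g_k-A(k)g_{k+1}=R(k),\quad k\geq0.
\end{equation}
For $n\geq1$, our linear forms are the finite differences
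$$\Lambda_{n,N}(g)=\sum_{k=0}^N(-1)^k\binom Nk B_n(k)g_k,\quad qn\leq N\leq qn+q.$$
We will show that, up to exponential factors, they are multiples of $n!^q$ if $g_0$ is rational, and that they have size at most $n!^p$. Afterwards, we will show that they are not all zero. In these three lemmas, $R$ is as in \eqref{Rg} and $g$ may be any solution of \eqref{DE}.

\subsection{Quality of the approximants}

We begin by comparing Pochhammer symbols with factorials.

\begin{lem}\label{Poch}
Let $x=u/v$ with coprime positive integers $u,v$, and let $m\geq0$ and $K\geq v(x+m)$ be integers. Then
$$v^{2m}\frac{(x)_m}{m!}\in\Z,\qquad \lcm(1,\dots,K)\frac{m!}{(x)_m}\in\Z.$$
\end{lem}
\begin{proof}
Put $\Pi=v^m(x)_m=u(u+v)\cdots(u+(m-1)v)$ and let $\ell$ be a prime. If $\ell\nmid v$, the number of factors of $\Pi$ divisible by $\ell^e$ is $\lfloor m/\ell^e\rfloor$ or $\lfloor m/\ell^e\rfloor+1$, and it is zero when $\ell^e>K$. Summing over $e\geq1$ gives
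$$\ord_\ell m!\leq\ord_\ell\Pi\leq\ord_\ell m!+\ord_\ell\lcm(1,\dots,K).$$
If $\ell\mid v$, then $\ord_\ell\Pi=0$ and $\ord_\ell m!\leq m\leq\ord_\ell v^m$. Hence $m!$ divides $v^m\Pi$ and $\Pi$ divides $m!\lcm(1,\dots,K)$.
\end{proof}

\begin{lem}\label{DQ}
(Diophantine quality) Suppose that $R\in\Z[x]$ and $B(0)g_0\in\Z$. There are positive integers $D_n\leq C^n$ such that $D_n\Lambda_{n,N}(g)\in(n-1)!^q\,\Z$ for $qn\leq N\leq qn+q$.
\end{lem}
\begin{proof}
Put $M=qn+q$ and let $0\leq k\leq M$. Equation \eqref{DE} telescopes to $t_kg_k=g_0-\sum_{l<k}t_lR(l)/B(l)$. After multiplication by $B_n(k)/t_k$, this reads
\begin{equation}\label{back}
B_n(k)g_k=B(0)g_0\frac{B_{n-1+k}(1)}{A_k(0)}-\sum_{l=0}^{k-1}R(l)\frac{B_{n-1+k-l}(l+1)}{A_{k-l}(l)}.
\end{equation}
Thus $\Lambda_{n,N}(g)$ is an integer combination of ratios $B_{n-1+m}(l+1)/A_m(l)$ with $l,m\geq0$ and $l+m\leq M$. Take $L=\lcm(1,\dots,d(M+\kappa+1))$ and $D_n=d^{M+2q(n+M)}L^p$. Chebyshev's bound gives $D_n\leq C^n$, and we have
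$$D_n\frac{B_{n-1+m}(l+1)}{A_m(l)}=\frac{d^M}{z^m}\cdot\prod_{j=1}^q\Big[d^{2(n+M)}(l+b_j+2)_{n-1+m}\Big]\cdot\prod_{i=1}^p\frac{L}{(l+a_i+1)_m}.$$
The first factor is an integer. By Lemma \ref{Poch}, each of the next $q$ factors is a multiple of $(n-1+m)!$, and hence of $(n-1)!\,m!$, while each of the last $p$ factors lies in $\frac1{m!}\Z$. Since $p<q$, the product is a multiple of $(n-1)!^q$.
\end{proof}

For the upper bound, we express $g_k$ in terms of $g_{k+n}$ instead of $g_0$.

\begin{lem}\label{AQ}
(Approximation quality) Suppose that $g$ is bounded. Then $|\Lambda_{n,N}(g)|\leq C^n n!^p\sup_k|g_k|$ for $qn\leq N\leq qn+q$.
\end{lem}
\begin{proof}
Put $S_n(k)=B_n(k)g_k-A_n(k)g_{k+n}$. It follows from \eqref{DE} that
$$S_1(k)=R(k),\qquad S_{n+1}(k)=B(k+n)S_n(k)+A_n(k)R(k+n).$$
By induction, $S_n(k)$ is a polynomial in $k$ of degree less than $qn$. It is therefore annihilated by $\delta_N$, so that
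\begin{equation}\label{forw}
\Lambda_{n,N}(g)=\sum_{k=0}^N(-1)^k\binom NkA_n(k)g_{k+n}.
\end{equation}
It remains to note that $0<(k+a_i+1)_n\leq n!\binom{k+\kappa+n}{n}\leq 2^{N+\kappa+n}n!$, that $\sum_k\binom Nk=2^N$ and that $N\leq 2qn$.
\end{proof}

\subsection{Non-vanishing}

The next lemma is the only place where \eqref{cond} is used.

\begin{lem}\label{NV}
(Non-vanishing) Suppose that \eqref{cond} holds. For every $n\geq1$, there is an $N$ with $qn\leq N\leq qn+q$ and $\Lambda_{n,N}(g)\neq0$.
\end{lem}
\begin{proof}
Suppose not. By Newton's formula \eqref{Newton}, there is then a polynomial $U$ of degree less than $qn$ such that $B_n(k)g_k=U(k)$ for $0\leq k\leq qn+q$. The rational function $G=U/B_n$ therefore satisfies
\begin{equation}\label{Gosper}
B(x)G(x)-A(x)G(x+1)=R(x)
\end{equation}
at the $qn+q$ points $x=0,\dots,qn+q-1$. After multiplication by $B_n(x+1)$, this equation becomes
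$$B(x+n)U(x)-A(x)U(x+1)=B_n(x+1)R(x).$$
Both sides are polynomials of degree less than $qn+q$, so \eqref{Gosper} holds identically.

We have $G\neq0$ because $R\neq0$. If $G$ were a polynomial, the left-hand side of \eqref{Gosper} would have degree $q+\deg G>\deg R$. Hence $G$ has a pole. All its poles are zeros of $B_n$ and thus real. Let $\xi\leq\eta$ be the smallest and the largest pole in one class modulo $\Z$. At $x=\eta$, the function $G(x)$ has a pole and $G(x+1)$ does not, so \eqref{Gosper} forces $B(\eta)=0$. At $x=\xi-1$, the function $G(x+1)$ has a pole and $G(x)$ does not, so $A(\xi-1)=0$. For $p=0$ this is already impossible. Otherwise $\eta=-b_j-1$ and $\xi=-a_i$ for some $i,j$, and then $a_i-b_j=\eta-\xi+1\in\Z_{\geq1}$, contrary to \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose that $c_0+c_1\theta_1+\dots+c_q\theta_q=0$ is a non-trivial rational relation. Then $(c_1,\dots,c_q)\neq\vec0$, and we may assume that all $c_j$ lie in $d^q\Z$. With $R$ and $g$ as in \eqref{Rg}, we then have $R\in\Z[x]$ and $B(0)g_0=-B(0)c_0\in\Z$. For each $n\geq1$, choose $N$ as in Lemma \ref{NV}. Lemmas \ref{DQ} and \ref{AQ} give
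$$(n-1)!^q\leq D_n|\Lambda_{n,N}(g)|\leq C^n n!^p\sup_k|g_k|.$$
Since $p<q$, this fails for large $n$.
\end{proof}

\section{Further properties}

\subsection{Type II polynomials}

One aim of \cite{Wolfs} was to obtain linear independence from explicit Hermite-Pad\'e approximants. The proof above has this feature too. Regard $x=1/z$ as a variable and let $g$ be as in \eqref{Rg}. Formula \eqref{back} shows that
$$\Lambda_{n,N}(g)=P_{n,N}(x)g_0-xQ_{n,N}(x),$$
where $Q_{n,N}$ is a polynomial of degree less than $N$ that depends linearly on $R$, and
\begin{equation}\label{typeII}
P_{n,N}(x)=\sum_{k=0}^N(-1)^k\binom Nk\frac{(\vec b+1)_{n+k}}{(\vec a+1)_k}x^k
\end{equation}
does not depend on $R$. Every $g_k$ is a power series in $z$, so \eqref{forw} gives $\Lambda_{n,N}(g)=\BO(x^{-n})$ as $x\to\infty$. Hence $P_{n,N}$ is a common denominator in the type II problem for the $q$ functions $\theta_j/x$. For $N=qn$, we obtain
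$$P_{n,qn}(x)=(\vec b+1)_n\cdot{}_{q+1}F_p\left(\begin{array}{c}-qn,\ \vec b+n+1\\ \vec a+1\end{array};x\right),$$
which is the Bessel-like type II multiple orthogonal polynomial of \cite[Section 4.3]{Wolfs} for the multi-index $(n,\dots,n)$. Up to normalization and a change of basis, the $q+1$ approximants with $qn\leq N\leq qn+q$ are those of \cite{DHK} for a single point.

\subsection{Condition on the parameters}

The equation \eqref{Gosper} also shows that Theorem \ref{MAIN} is sharp.

\begin{prop}
If \eqref{cond} fails, then $1,\theta_1,\dots,\theta_q$ are $\Q$-linearly dependent.
\end{prop}
\begin{proof}
Let $s=a_i-b_j\in\Z_{\geq1}$. Consider $G(x)=V(x)/(x+b_j+1)_s$, with $V\in\Q[x]$ of degree less than $s$, and define $R$ by \eqref{Gosper}. Since $x+b_j+1$ divides $B(x)$ and $x+b_j+s+1$ divides $A(x)$, the denominator of $R$ divides $(x+b_j+2)_{s-1}$. Requiring $R$ to be a polynomial thus imposes $s-1$ homogeneous linear conditions on the $s$ coefficients of $V$, and some $V\neq0$ satisfies them. As $x\to\infty$, we have $R(x)\sim B(x)G(x)$, so $R\neq0$ and $\deg R<q$. Hence $R$ has the form \eqref{Rg} for a non-zero rational vector $(c_1,\dots,c_q)$, and
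\[\sum_{j=1}^qc_j\theta_j=\sum_{k\geq0}\big(t_kG(k)-t_{k+1}G(k+1)\big)=G(0)\in\Q.\qedhere\]
\end{proof}

\subsection{Linear independence measure}

Since Lemma \ref{NV} holds for each single $n$, the same lemmas give a measure with the exponent that is known from Siegel's method \cite{Shidlovskii}.

\begin{prop}
Assume the hypotheses of Theorem \ref{MAIN} and let $\varepsilon>0$. If $H$ is large enough, then $|c_0+c_1\theta_1+\dots+c_q\theta_q|\geq H^{-q-\varepsilon}$ for every non-zero $(c_0,\dots,c_q)\in\Z^{q+1}$ with all $|c_j|\leq H$.
\end{prop}
\begin{proof}
We may assume that $(c_1,\dots,c_q)\neq\vec0$ and, at the cost of a constant factor, that all $c_j\in d^q\Z$. Let $g$ be as in \eqref{Rg} and put $\lambda=c_0+g_0$. By linearity, $\sup_k|g_k|\leq CH$. The sequence $h_k=g_k-\lambda/t_k$ also solves \eqref{DE}, and $h_0=-c_0$. We apply Lemmas \ref{DQ} and \ref{NV} to $h$ and Lemma \ref{AQ} to $g$. For each $n$ and a suitable $N$, this gives
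$$C^{-n}n!^q\leq|\Lambda_{n,N}(h)|\leq C^nn!^pH+|\lambda|\,|P_{n,N}(1/z)|.$$
For $k\leq qn+q$, we have $(b_j+1)_{n+k}\leq C^nn!\,k!$, $(a_i+1)_k\geq C^{-n}k!$ and $k!\leq C^nn!^q$. Formula \eqref{typeII} then yields $|P_{n,N}(1/z)|\leq C^nn!^{q+q(q-p)}$. Consequently,
$$1\leq C^n\big(Hn!^{p-q}+|\lambda|\,n!^{q(q-p)}\big).$$
With this $C$, take the least $n\geq1$ for which $n!^{q-p}\geq2C^nH$. Then $n!^{q-p}=H^{1+o(1)}$ and $C^n=H^{o(1)}$ as $H\to\infty$, and therefore $|\lambda|\geq H^{-q-o(1)}$.
\end{proof}

\end{document}
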